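# The spectrum of the Mehler semigroup on a stratified group, by Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lust-Piquard's theorem says that the Ornstein–Uhlenbeck operator of a stratified group of step at most four has spectrum $\{0,1,2,\dots\}$, with explicit polynomial eigenspaces. We give a short proof that works in every step. We expand the Mehler operator in powers of $e^{-t}$ and observe that the coefficients are the spectral projections. The proof uses only the basic properties of the heat kernel. It needs no Gaussian estimates, no compact operator theory and no density of polynomials.

## 1. The theorem

Let $G$ be a stratified group of step $k$, with Lie algebra $V_1\oplus\dots\oplus V_k$, dilations $\delta_r$ and homogeneous dimension $Q$. Let $(X_i)$ be a basis of $V_1$, viewed as left-invariant vector fields, and put
$$L=-\sum_i X_i^2,\qquad \Delta=-L/2 .$$
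Let $p_t$ be the kernel of the heat semigroup $P_t=e^{t\Delta}$. Write $p=p_1$ and $d\mu=p\,dx$. The Mehler semigroup $T_t=e^{-tN}$ is defined by
$$T_t=M_{e^{-t}},\qquad M_rf=(P_{1-r^2}f)\circ\delta_r\quad(0<r\le1).$$
In [LP], $M_{\cos\theta}$ is written $\cos^N\theta$.

Let $\mathcal P_n$ be the space of polynomials $h$ with $h\circ\delta_r=r^nh$. Since $\Delta$ lowers homogeneous degree by two, the series $e^{s\Delta}h$ is a finite sum for every real $s$. Put
$$E_n=e^{-\Delta}\mathcal P_n=e^{L/2}\mathcal P_n .$$

**Theorem.** *Let $G$ have any step. Let $H$ be either $L^2(\mu)$ or the closure of the polynomials in $L^2(\mu)$. On $H$, for every $t>0$,*
$$\sigma(N)=\{0,1,2,\dots\},\qquad \sigma(T_t)=\{e^{-nt}:n\ge0\}\cup\{0\}.$$
*The eigenspace of $N$ at $n$ and the eigenspace of $T_t$ at $e^{-nt}$ both equal $E_n$, and so do the generalized eigenspaces. If $k\ge2$, the $E_n$ are not pairwise orthogonal.*

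### Previous results

For $k=1$ this is the classical theory of Hermite polynomials. Metafune, Pallara and Priola [MPP] found the spectrum of general Euclidean Ornstein–Uhlenbeck operators with an invariant measure.

Lust-Piquard [LP, Theorem 7] states the spectrum and eigenspaces on $L^2(\mu)$ for $k\le4$, and on the closure of the polynomials for every $k$. She observes that $E_n$ consists of eigenvectors. To show that there is no other spectrum, she uses:

1. two-sided Gaussian bounds for $p$ with asymptotically sharp exponents;
2. a Hilbert–Schmidt estimate deduced from these bounds;
3. density of polynomials, through the moment problem and tensorization;
4. the Riesz–Schauder theory of compact operators.

Gordina and Sarkar [GS] extend the result to Lévy perturbations in step two, by intertwining and regularity estimates. I know of no treatment beyond step two other than [LP].

### What is new

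The proof below removes all four ingredients. They are replaced by two applications of Taylor's formula, which give an expansion in operator norm,
$$M_r=\sum_{n<m}r^n\Pi_n+O(r^m),$$
with explicit projections $\Pi_n$ onto $E_n$.

The conclusion is also stronger, since it holds on all of $L^2(\mu)$ in every step. To my knowledge this is new for $k\ge5$. For $k=3,4$ it closes a gap: contrary to [LP, Proposition 8], polynomials are not dense in these steps (see §4.4).

The whole proof is in §§2–3. Section 4 contains complements that the proof does not use.

Some of the ideas have familiar sources. Differentiating $s\mapsto P_s((P_{1-s}f)^2)$ is the Bakry–Émery method [BE]. Inequality (3) below is a higher-order relative of the reverse Poincaré inequality [BB]. The expansion is analogous to the large-time moment expansions for the heat equation in [DZ, R]. The inequality in Lemma 1 is a known consequence of sharp Gaussian bounds, but here it is proved directly.

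## 2. Standard facts

We use exponential coordinates adapted to the layers and to the basis $(X_i)$. The identity is $0$, inversion is $x\mapsto-x$, and Haar measure is Lebesgue measure.

A *word of length $a\ge0$* is an operator $D=X_{i_1}\cdots X_{i_a}$. It commutes with left translations and satisfies $D(f\circ\delta_r)=r^a(Df)\circ\delta_r$. Words are differential operators with polynomial coefficients. Since the $X_i$ generate the Lie algebra, each coordinate derivative $\partial^\alpha$ is a combination of words with polynomial coefficients.

We use the following textbook properties of the heat kernel (see [FS, Chapter 1] and [VSC, Chapter IV]). The function $p$ is positive, even and Schwartz, it has integral one, and
$$p_t=t^{-Q/2}\,p\circ\delta_{1/\sqrt t},\qquad p_s*p_t=p_{s+t},\qquad \partial_tp_t=\Delta p_t .$$
The heat semigroup is given by
$$P_tf(x)=\int f(y)\,p_t(y^{-1}x)\,dy=\int f(x\,\delta_{\sqrt t}y)\,d\mu(y).$$

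It follows that $P_t(f\circ\delta_r)=(P_{r^2t}f)\circ\delta_r$. Hence
$$M_rM_\rho=M_{r\rho},\qquad \int M_rf\,d\mu=P_{r^2}P_{1-r^2}f(0)=\int f\,d\mu .$$
By Jensen's inequality, $(T_t)$ is a contraction semigroup on $L^q(\mu)$ for $1\le q<\infty$. It is strongly continuous, by dominated convergence on $C_c(G)$ and density.

Let $F_s(x)$ be smooth on $[0,b]\times G$, with each derivative of polynomial growth in $x$, uniformly in $s$. The heat equation and integration by parts give
$$\frac d{ds}P_sF_s=P_s\big((\partial_s+\Delta)F_s\big).\tag{1}$$
This also holds at $s=0$, by continuity. Taking $F_s=e^{-s\Delta}h$ shows that, on polynomials, $P_s$ agrees with the finite series $e^{s\Delta}$.

Below, $\|\cdot\|$ is the norm of $L^2(\mu)$ or the corresponding operator norm. In §3, constants $C$ never depend on $f$, $x$, $r$ or $s$.

## 3. Proof of the theorem

### Step 1. Derivatives of the heat kernel

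**Lemma 1.** *For each word $D$ and each $0<\varepsilon<1$, we have $|Dp|\le Cp^{1-\varepsilon}$.*

*Proof.* Let $a$ be the length of $D$, and fix an integer $m>a/\varepsilon$. Let $K=[0,\frac12]\times\{|y|\le1\}$, where $|y|$ is the Euclidean norm. For $x\in G$ and $0<r\le1$, put
$$w(s,y)=p_{1-r^2s}(x\,\delta_ry).$$

For $r=1$, the derivatives of $w$ of order $m$ are bounded on $K$ uniformly in $x$. Indeed, they are combinations of functions $(D'p_{1-s})(xy)$, with $D'$ a word and with coefficients polynomial in $y$.

The map $(s,y)\mapsto(r^2s,\delta_ry)$ sends $K$ into $K$ and multiplies each coordinate by at most $r$. So for general $r$ these derivatives are bounded by $Cr^m$. Let $\tau$ be the ordinary Taylor polynomial of $w$ at $(0,0)$ of degree less than $m$. Then $|w-\tau|\le Cr^m$ on $K$.

The semigroup law gives
$$\int_G w(s,y)\,p_s(y)\,dy=P_{r^2s}\,p_{1-r^2s}(x)=p(x).$$
Since $w\ge0$, it follows that
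$$\int_K|\tau(s,y)|\,p_s(y)\,dy\,ds\le p(x)+Cr^m .$$
The left side is a fixed norm on the finite-dimensional space of polynomials of degree less than $m$. It therefore controls the linear functional $\tau\mapsto D_y\tau(0,0)$. As $a<m$, we have $D_y\tau(0,0)=D_yw(0,0)=r^aDp(x)$. Thus
$$r^a|Dp(x)|\le C\big(p(x)+r^m\big).$$
Choosing $r^m=p(x)/\sup p$ gives $|Dp|\le Cp^{1-a/m}\le C'p^{1-\varepsilon}$. ∎

Taking $\varepsilon=\frac14$ gives $\int|Dp|^2/p\le C\int p^{1/2}$, which is finite because $p$ is Schwartz. For $f\in C_c^\infty(G)$, Cauchy–Schwarz and scaling now give
$$|DP_tf(x)|^2=\Big|\int f(y)\,(Dp_t)(y^{-1}x)\,dy\Big|^2\le Ct^{-a}P_t(|f|^2)(x).$$
Put $t=1-s$, apply $P_s$, and evaluate at $0$. Since
$$P_sP_{1-s}(|f|^2)(0)=\|f\|^2,\tag{2}$$
we obtain, for every word $D$,
$$P_s\big(|DP_{1-s}f|^2\big)(0)\le C\|f\|^2\qquad(0\le s\le\tfrac12).\tag{3}$$

### Step 2. The expansion

For a smooth function $F$, let $[F]_n\in\mathcal P_n$ be the sum of the terms of homogeneous degree $n$ in its Taylor series at $0$. Define
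$$\Pi_nf=e^{-\Delta}[P_1f]_n\qquad(f\in C_c^\infty(G)).$$
By (3) at $s=0$, each Taylor coefficient of $P_1f$ is bounded by $C\|f\|$. So $\Pi_n$ extends to a bounded operator from $L^2(\mu)$ into $E_n$.

**Lemma 2.** *For every $m\ge1$,*
$$\Big\|M_r-\sum_{n<m}r^n\Pi_n\Big\|\le C_mr^m\qquad(0<r\le1).\tag{4}$$

*Proof.* The left side is bounded in $r$, so we may assume $r^2\le\frac12$. It suffices to test on real $f\in C_c^\infty(G)$. For $0\le s\le\frac12$, put
$$h=\sum_{n<m}[P_1f]_n,\qquad g_s=P_{1-s}f-e^{-s\Delta}h,\qquad \phi(s)=P_s(g_s^2)(0).$$
By homogeneity,
$$(e^{-r^2\Delta}h)\circ\delta_r=e^{-\Delta}(h\circ\delta_r)=\sum_{n<m}r^n\Pi_nf .$$
Consequently
$$\phi(r^2)=\|g_{r^2}\circ\delta_r\|^2=\Big\|M_rf-\sum_{n<m}r^n\Pi_nf\Big\|^2,$$
and we must show that $\phi(s)\le Cs^m\|f\|^2$.

We have $\partial_sg_s=-\Delta g_s$. By (1) and the product rule, $\phi^{(j)}(s)$ is therefore a fixed linear combination of terms
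$$P_s(Dg_s\cdot D'g_s)(0),$$
where $D$ and $D'$ are words whose lengths add up to $2j$.

*For $j<m$, these terms vanish at $s=0$.* One of the two words, say $D$, has length less than $m$. The Taylor series of $g_0=P_1f-h$ has no terms of homogeneous degree less than $m$. Hence $Dg_0(0)=0$.

*For $j=m$, these terms are bounded by $C\|f\|^2$.* By Cauchy–Schwarz, it suffices to show $P_s(|Dg_s|^2)(0)\le C\|f\|^2$ for each word $D$. The part $DP_{1-s}f$ is covered by (3). The part $De^{-s\Delta}h$ is a polynomial of degree less than $m$ with coefficients bounded by $C\|f\|$, and each moment of $p_s$ is bounded for $s\le\frac12$.

Taylor's formula for $\phi$ at $0$ now gives $\phi(s)\le Cs^m\|f\|^2$. ∎

### Step 3. Reading off the spectrum

For $h\in\mathcal P_n$,
$$M_re^{-\Delta}h=(e^{-r^2\Delta}h)\circ\delta_r=r^ne^{-\Delta}h .$$
Thus $M_r$ acts as $r^n$ on $E_n$. Since $e^{-\Delta}$ is a bijection on polynomials, the $E_n$ are nonzero and span all polynomials. In particular, both choices of $H$ are invariant and contain every $E_n$.

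The coefficients of an asymptotic expansion as $r\to0$ are unique. Applying (4) on $E_n$ therefore shows that $\Pi_n$ is the identity there, and that $\Pi_j$ vanishes there for $j\ne n$. Applying (4) to $M_rM_\rho=M_{r\rho}$, with $\rho$ fixed, gives $\Pi_nM_\rho=\rho^n\Pi_n$. Hence
$$H=E_0\oplus\dots\oplus E_{m-1}\oplus H_m,\qquad H_m=H\cap\bigcap_{n<m}\ker\Pi_n ,$$
is a decomposition into closed invariant subspaces, with bounded projections. By (4),
$$\|T_t|_{H_m}\|\le C_me^{-mt}\qquad(t\ge0).$$

Since $T_t^{\,j}=T_{jt}$, the spectral radius of $T_t$ on $H_m$ is at most $e^{-mt}$. For $\operatorname{Re}z<m$, the integral $\int_0^\infty e^{zt}T_t\,dt$ inverts $N-z$ on $H_m$.

So in the region $|\lambda|>e^{-mt}$ for $T_t$, and in the region $\operatorname{Re}z<m$ for $N$, all spectrum and all generalized eigenvectors come from $E_0\oplus\dots\oplus E_{m-1}$. On $E_n$ these operators are the scalars $e^{-nt}$ and $n$. Letting $m\to\infty$ gives the stated spectra and eigenspaces, with $0\in\sigma(T_t)$ because the spectrum is closed.

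It remains to check non-orthogonality for $k\ge2$. Let $u$ be a second-layer coordinate. Each $X_i^2u$ is constant, and this constant is $\frac{d^2}{dt^2}u(\exp tX_i)=0$. Since $u$ is not constant, $\ell=X_iu\in\mathcal P_1=E_1$ is nonzero for some $i$. Let $x_i$ be the coordinate dual to $X_i$. Then $\Delta(x_iu)=\ell$, so $x_iu-\ell\in E_3$. As $x_iu\ell$ is odd and $p$ is even,
$$\langle x_iu-\ell,\ell\rangle=-\|\ell\|^2\ne0 .$$
This completes the proof of the theorem. ∎

## 4. Complements

### 4.1. Other exponents

*The expansion (4) and the description of the spectra and eigenspaces hold on $L^q(\mu)$ for $1<q<\infty$.*

By Lemma 1, $Dp/p$ lies in $L^{q'}(\mu)$ for every finite $q'$. Hölder's inequality then shows that $\Pi_n$ is bounded on every $L^q(\mu)$ with $1<q<\infty$. So the remainder
$$R_m(r)=M_r-\sum_{n<m}r^n\Pi_n$$
is bounded on each of these spaces, uniformly in $r$.

Riesz–Thorin interpolation with (4) gives $\|R_m(r)\|_{q\to q}=O(r^{\theta m})$, where $\theta\in(0,1]$ depends only on $q$. Choose $m'$ with $\theta m'\ge m$. Then
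$$R_m(r)=R_{m'}(r)+\sum_{m\le n<m'}r^n\Pi_n=O(r^m)$$
on $L^q(\mu)$. The spectral argument of Step 3 applies unchanged.

### 4.2. Generating functions

Let $\varphi$ be smooth and bounded, with $P_t\varphi=e^{-\lambda t/2}\varphi$. Then $e^{\lambda r^2/2}\varphi\circ\delta_r=e^{\lambda/2}M_r\varphi$. Pointwise and $L^2$ limits agree almost everywhere when both exist, so comparing coefficients with (4) gives
$$\frac{d^n}{dr^n}\Big|_{r=0}e^{\lambda r^2/2}\varphi\circ\delta_r=n!\,e^{\lambda/2}\,\Pi_n\varphi .$$
If $\varphi$ runs through a family with dense span in $L^2(\mu)$, these polynomials span $E_n$, because $\Pi_n$ is a bounded projection onto that finite-dimensional space. The matrix coefficients used in [LP, §3.5] form such a family. So the description of $E_n$ by generalized Hermite polynomials, given there in step two, holds in every step.

### 4.3. Compactness

Compactness of $T_t$ is a separate statement [LP, Proposition 6], which the theorem no longer needs. For completeness, here is a condensed form of her argument.

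Let $d(x)$ be the Carnot–Carathéodory distance from $0$ to $x$. The Gaussian bounds ([VSC, Chapter IV], [V]) say that for $0<\varepsilon<1$,
$$c_\varepsilon e^{-(1+\varepsilon)d^2/2}\le p\le C_\varepsilon e^{-(1-\varepsilon)d^2/2}.\tag{5}$$
They are used only here and in §4.4.

Fix $s=r^2\in(0,1)$. A change of variables gives
$$\|M_r\|_{HS}^2=\iint\frac{p_s(x)\,p_{1-s}(y)^2}{p(xy)}\,dx\,dy .$$
Put $S=d(x)^2/s+2d(y)^2/(1-s)$. The triangle inequality and Cauchy–Schwarz give $d(xy)^2\le\frac{1+s}2S$. Since $\frac{1+s}2<1$, (5) with small $\varepsilon$ bounds the integrand by $Ce^{-cS}$ for some $c>0$. This is integrable, so $M_r$ is Hilbert–Schmidt. As $M_r$ is also bounded on $L^1(\mu)$ and $L^\infty(\mu)$, interpolation of compactness [D, Theorem 1.6.1] makes it compact on $L^q(\mu)$ for $1<q<\infty$.

### 4.4. Polynomials are not dense when $k\ge3$

The proof of [LP, Proposition 8] treats density of polynomials for the weight $e^{-|v|^\alpha}$ on the line and on the half-line as equivalent. The thresholds are in fact $\alpha=1$ and $\alpha=\frac12$ respectively. The classical Stieltjes–Hamburger construction gives a counterexample in every step $k\ge3$.

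Put $\alpha=2/k<1$, let $\zeta=be^{i\pi\alpha/2}$ with $b>0$, and let $\psi(v)=\operatorname{Re}e^{-\zeta|v|^\alpha}$. The odd moments of $\psi$ vanish by symmetry. For even $j$,
$$\int_{\mathbb R}v^j\psi(v)\,dv=\frac2\alpha\,\Gamma\Big(\frac{j+1}\alpha\Big)\,b^{-(j+1)/\alpha}\cos\frac{(j+1)\pi}2=0 .$$
Write $x=(x',v)$, where $v$ is one top-layer coordinate, and set
$$F(x)=\mathbf 1_{\{|x'|\le1\}}\,\psi(v)/p(x).$$
On $\{|x'|\le1\}$, homogeneity gives $d(x)^2\le C(1+|v|^\alpha)$. By the lower bound in (5), $F\in L^2(\mu)$ for large $b$. The function $F$ is nonzero, and by Fubini's theorem it is orthogonal to every polynomial.

Thus for $k\ge3$ the eigenfunctions are not complete in $L^2(\mu)$, although they account for the whole spectrum of $N$.
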